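# Finite corrections to half-form quantization and Huygens' principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a simply connected Riemannian quotient of a compact Lie group with a biinvariant metric. We show that finitely many corrections to the half-form can make the field of quantum Hilbert spaces of $M$ projectively flat, to all orders in Planck's constant, exactly when $M$ is a product of Lie groups, odd dimensional spheres, $SU(2k)/Sp(k)$ and $E_6/F_4$. The corrected field is then unitarily trivial. This also solves Hadamard's problem on Huygens' principle for such $M$. The main step is that a pointwise taut quotient is a product of symmetric spaces and Blaschke manifolds.

## 1. Introduction

Let $M$ be a compact, simply connected, real analytic Riemannian manifold of dimension $m$, regarded as the configuration space of a free particle. Geometric quantization attaches a Hilbert space to the phase space $TM$ once a polarization has been chosen. The geodesic flow singles out a family $J(s)$ of Kähler polarizations, the adapted complex structures, parametrized by the upper half plane $S$ ([GS, L-Sz1, L-Sz2, Sz1]). They always exist near the zero section, and sometimes on all of $TM$.

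In the latter case the $L^2$ holomorphic sections of the prequantum line bundle, twisted by half-forms, form a field $H^{corr}\to S$ of Hilbert spaces. Here $\tau=\operatorname{Im}s$ plays the role of Planck's constant. Following [ADW] and [Hi], Lempert and Szőke [L-Sz3] measure the dependence of quantization on $s$ by the curvature of this field. Quantization is unique when the field is projectively flat.

They proved that $H^{corr}$ is flat if $M$ is a Lie group with a biinvariant metric ([L-Sz3], see also [Ha]). Among rank-1 symmetric spaces it is projectively flat only for $S^3$ ([L-Sz4]), and Szőke showed that among irreducible symmetric spaces this happens only for groups ([Sz2]). Lempert and Szőke suggest that other manifolds call for corrections beyond the half-form, and leave open what these should be ([L-Sz3, Sect. 1]).

This is the question we take up. By a *correction* we mean a factor
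$$1+\tau a_1+\tau^2a_2+\cdots,$$
with real analytic functions $a_k$, that multiplies the Hermitian metric of the quantum line bundle. In Sect. 2 we determine the formal series that make the field projectively flat to all orders in $\tau$. They exist for every $M$, and are given by the Hadamard coefficients of Schrödinger operators $L+q$, where $L\ge0$ is the Laplacian. A formal series does not define Hilbert spaces, so we ask when a *finite* correction, a polynomial in $\tau$, is enough.

Call a real analytic function $f:M\to\mathbb R$ of *finite type* if there is a $K$ such that along every geodesic, $f$ is a linear combination of at most $K$ exponentials $e^{i\lambda t}$, $\lambda\in\mathbb R$. We say that $M$ is of finite type if finitely many such functions embed it in a Euclidean space.

The base of any analytic Riemannian submersion from a compact Lie group with a biinvariant metric is of finite type and has nonnegative sectional curvature (Proposition 4.1). This covers all normal homogeneous spaces and all biquotients with their quotient metrics. It also covers the simply connected examples, listed in [Sz3], for which $J(s)$ is known to exist on all of $TM$. Our main result is the following.

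**Theorem 1.1.** *Let $M$ be compact, simply connected, of finite type and of nonnegative sectional curvature. The following are equivalent.*

*(a) Some finite correction makes $H^{corr}$ projectively flat to all orders.*

*(b) For some real analytic $q$, all but finitely many Hadamard coefficients of $L+q$ vanish.*

*(c) All conjugate points in $M$ have even multiplicity.*

*(d) $M$ is a Riemannian product of symmetric spaces of the following kinds: compact simple Lie groups, $S^{2k+1}$, $SU(2k)/Sp(k)$ and $E_6/F_4$.*

*If these hold, the correction in (a) can be chosen positive on $TM$ for all $\tau>0$, and so that, for a suitable constant $q$, the maps $F\mapsto e^{-is(L+q)/2}(F|_M)$ are unitary from the corrected quantum Hilbert spaces onto $L^2(M)$.*

Thus a formal notion of uniqueness already implies exact uniqueness. For example, on the unit sphere $S^5$ the half-form alone fails, but the correction
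$$1+\tau\,\frac{2|v|\coth 2|v|-1}{2|v|^2},\qquad v\in TS^5,$$
makes quantization unique.

Condition (b) is connected with Hadamard's problem of finding the wave operators that satisfy Huygens' principle. The odd dimensional spaces in (d) are known to carry such operators ([CV, BOP]). We obtain the converse.

**Corollary 1.2.** *Let $M$ be as in Theorem 1.1. There is a real analytic $q$ on $M$ for which $\partial_t^2+L+q$ satisfies the local Huygens principle if and only if $m$ is odd and $M$ is as in (d).*

The heart of Theorem 1.1 is the implication (c)$\Rightarrow$(d), which comes from a more general result. A manifold is *pointwise taut* if for any two nonconjugate points, the energy on the space of paths joining them is a perfect Morse function over $\mathbb Z_2$. Bott and Samelson [BS] proved that symmetric spaces have this property.

Terng and Thorbergsson [TT] conjectured the converse for compact manifolds with the homotopy type of a compact symmetric space. They showed that in rank 1 this is equivalent to the Blaschke conjecture. (A Blaschke manifold is one whose injectivity radius equals its diameter.) Further work on pointwise tautness is in [Le, Wie] and, for left invariant metrics, in [P1, P2].

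**Theorem 1.3.** *Let $M$ be compact, simply connected, of finite type and of nonnegative sectional curvature. If $M$ is pointwise taut, then it is a Riemannian product of symmetric spaces and Blaschke manifolds.*

No assumption is made on the homotopy type or the isometry group of $M$. By Song [So], a Blaschke manifold is symmetric if $J(s)$ exists on its whole tangent bundle. According to the recent preprint [O], every Blaschke manifold is symmetric. With this, Theorem 1.3 says that $M$ is symmetric, which proves the conjecture of Terng and Thorbergsson for these manifolds. Our proofs use neither [So] nor [O].

We prove the three statements in Sect. 5. The idea is that on a taut manifold geodesics focus in round spheres. On such a sphere both a frequency $\lambda$ and $e^{i\lambda}$ are algebraic functions, so $\lambda$ is constant there. Nonnegative curvature then forces $\lambda$ to be invariant under holonomy.

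We do not decide whether the existence of $J(s)$ on all of $TM$ implies finite type, nor whether this hypothesis can be dropped.

## 2. Curvature of the corrected field

In this section and the next, $M$ need not be of finite type or nonnegatively curved.

Equip a neighborhood of $M$ in $TM$ with $J(i)$. Its point $z=(x,v)$ is then $\exp_x(iv)$, and $\bar z=(x,-v)$ defines an antiholomorphic involution. We denote real analytic objects on $M$ and their holomorphic extensions by the same letter. Let $\Omega$ be the Riemannian volume form. Let $|\Omega|^2$ be the measure $\Omega\wedge\bar\Omega$, normalized to agree along $M$ with the Liouville measure $dv\,dx$.

Each $J(s)$ is biholomorphic to $J(i)$. If half-forms are trivialized by $\sqrt\Omega$, then near $M$ the elements of $H^{corr}_s$ become holomorphic functions. Up to a constant, they are integrated against
$$d\mu_\tau=(\pi\tau)^{-m/2}e^{-|v|^2/\tau}\bigl(|\Omega|^2\,dv\,dx\bigr)^{1/2},\tag{2-1}$$
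see [L-Sz3, Sect. 10].

Let $\sigma(y,x)$ be the squared distance, and let $q:M\to\mathbb R$ be analytic. The Hadamard coefficients $u_k(y,x)$ of $L+q$ are the analytic functions near the diagonal for which $u_0(x,x)=1$ and
$$t^{-m/2}e^{-\sigma/4t}\sum_{k\ge0}t^ku_k\tag{2-2}$$
is formally annihilated by $\partial_t+L+q$, acting in $y$. Put $y=\exp_xv$. Let $\Theta(v)$ be the Jacobian of $\exp_x$ and $E$ the Euler vector field of $T_xM$. Then
$$u_0=\Theta^{-1/2},\qquad (E+k)\frac{u_k}{u_0}=-\frac{(L+q)u_{k-1}}{u_0}.\tag{2-3}$$

We have $\sigma(z,\bar z)=-4|v|^2$, and $|v|^2$ is a Kähler potential. Also, $u_0^2$ is the determinant of the mixed Hessian of $-\sigma/2$ with respect to the volume forms. Hence $dv\,dx=u_0(z,\bar z)^2|\Omega|^2$, and
$$d\mu_\tau=(\pi\tau)^{-m/2}e^{-|v|^2/\tau}u_0(z,\bar z)|\Omega|^2.\tag{2-4}$$

Let $b=\sum_{k\ge0}\tau^kb_k$ be a formal series whose coefficients are germs along $M$ of complex valued, real analytic functions on $TM$. Let $f,g$ be analytic on $M$. Apply Laplace's method term by term on small tubes, and integrate by parts on $M$. This gives an expansion
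$$(\pi\tau)^{-m/2}\int f(z)\overline{g(z)}\,b\,e^{-|v|^2/\tau}|\Omega|^2\sim\bigl(P_b(\tau)f,g\bigr)_{L^2(M)},\qquad\tau\to0,\tag{2-5}$$
where $P_b=\sum\tau^jP_{b,j}$ is a formal series of differential operators.

For a correction $a=1+\tau a_1+\cdots$ with real coefficients, $P=P_{u_0a}$ is the Gram operator of the measure $a\,d\mu_\tau$. Functions independent of $s$ are holomorphic sections of the field. So the curvature is $\bar\partial(P^{-1}\partial P)$, a constant multiple of $(P^{-1}P')'\,ds\wedge d\bar s$, where the prime means $d/d\tau$ (cf. [L-Sz3, Sect. 9.2]).

**Definition 2.1.** The correction $a$ makes $H^{corr}$ *projectively flat to all orders* if every coefficient of the series $(P^{-1}P')'$ is a constant multiple of the identity.

Suppose $M$ is normal homogeneous, and $a$ is finite, positive, invariant and of at most exponential growth. On each isotypical subspace $P$ is then the asymptotic expansion of the true Gram matrix, so projective flatness implies projective flatness to all orders. Definition 2.1 has the advantage that it makes sense for every $M$.

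**Proposition 2.2.**

*(i) The map $b\mapsto P_b$ is injective.*

*(ii) For every correction $a$ there is a real analytic $q$ such that $P_{u_0a}=1+\tau(L+q)+O(\tau^2)$.*

*(iii) If $u_k$ are the Hadamard coefficients of $L+q$ and $b=\sum(-\tau)^ku_k(z,\bar z)$, then $P_b=e^{\tau(L+q)}$, and $b$ is real.*

*Proof.* (i) Suppose $b\ne0$. Write $b|\Omega|^2=\sum\tau^kb_{kl}(x,v)\,dv\,dx$, with $b_{kl}$ homogeneous of degree $l$ in $v$. Let $p$ be the least value of $2k+l$ for which $b_{kl}\ne0$.

We have $f(z)=\sum i^n\nabla^nf(v,\dots,v)/n!$. After integration by parts, the part of $f(z)\overline{g(z)}$ of degree $n$ in $v$ gives an operator on $f$ of order $n$, with principal symbol $(-2\xi(v))^n/n!$. Its product with $\tau^kb_{kl}$ contributes to $P_{b,j}$, where $2j=2k+l+n$.

Thus $P_{b,j}$ has order at most $2j-p$. The symbols of this order, multiplied by $\tau^j$, are the terms of the Taylor series in $\xi$ of
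$$(\pi\tau)^{-m/2}\int_{T_xM}e^{-2\xi(v)-|v|^2/\tau}\sum_{2k+l=p}\tau^kb_{kl}(x,v)\,dv.$$
The Laplace transform is injective, so they do not all vanish.

(ii) The density $u_0|\Omega|^2/dv\,dx$ is even in $v$ and equals $1$ on $M$. So at order $\tau$ this density and $a_1$ contribute only a multiplication operator. The quadratic part of $f(z)\overline{g(z)}$ contributes
$$\frac\tau2\int_M\Bigl(\nabla f\cdot\nabla\bar g+\tfrac12fL\bar g+\tfrac12\bar gLf\Bigr)=\tau(Lf,g).$$

(iii) Put $t=-\tau$ in (2-2). We see that $w=\tau^{-m/2}e^{-|v|^2/\tau}b$ formally satisfies $\partial_\tau w=(L+q)w$, where $L+q$ acts as a holomorphic differential operator in $z$. This operator is symmetric with respect to $\Omega$, and commutes with multiplication by $\overline{g(z)}$.

Differentiate (2-5) and integrate by parts. The boundary terms are exponentially small, so $P_b'=P_b(L+q)$. Since $P_b(0)=1$, we get $P_b=e^{\tau(L+q)}$. Finally $P_{\bar b}=P_b^*=P_b$, so $b$ is real by (i). ∎

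**Corollary 2.3.** *A correction $a$ makes $H^{corr}$ projectively flat to all orders if and only if*
$$u_0(z,\bar z)\,a=c(\tau)\sum_{k\ge0}(-\tau)^ku_k(z,\bar z),\tag{2-6}$$
*where $u_k$ are the Hadamard coefficients of some $L+q$, and $c$ is a scalar series with $c(0)=1$. If such an $a$ is finite, then the $u_k$ span a finite dimensional space.*

*Proof.* By Proposition 2.2(ii), $(P^{-1}P')'$ is scalar exactly when $P=c(\tau)e^{\tau(L+q)}$. By (i) and (iii) this is equivalent to (2-6).

If $a$ is finite, divide (2-6) by $c(\tau)$. All $u_k(z,\bar z)$ then lie in the span of $u_0$ and finitely many $u_0a_j$. The pairs $(z,\bar z)$ form a totally real submanifold of maximal dimension. Hence every linear relation among the $u_k(z,\bar z)$ holds among the $u_k$. ∎

For symmetric spaces, heat kernels were used as weights by Hall and Stenzel ([Ha, St]). Proposition 2.2(iii) is a formal version of their isometry formula.

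## 3. Conjugate points and Hadamard coefficients

Let $\gamma_v$ be the geodesic with initial velocity $v$. A vector $v\in T_xM$ is *conjugate of multiplicity $d$* if the kernel of $(d\exp_x)_v$ has dimension $d>0$. It is *regular* if all nearby conjugate vectors in $TM$ have the same multiplicity. We use the following classical facts, see [Wa].

The function $\Theta(tv)$ vanishes at $t=1$ to order exactly $d$. The conjugate times $t_1(v)\le t_2(v)\le\cdots$, listed with multiplicity, are continuous with values in $(0,\infty]$. Discard the boundaries of the sets $\{t_j=t_{j+1}\}$. This leaves a residual set of $v$ for which all conjugate vectors $tv$, $t>0$, are regular.

The regular conjugate vectors form an analytic hypersurface $\Sigma\subset TM$, transverse to the rays. Where $d\ge2$, the kernel is tangent to $\Sigma$.

A point of $\Sigma$ where the kernel is not tangent to $\Sigma$ is called a *fold*. There $d=1$, and in suitable analytic coordinates $\exp_x$ is $(r,\xi)\mapsto(r^2,\xi)$. We call a point of $\Sigma$ *tangential* if it has a neighborhood without folds.

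**Proposition 3.1.** *Let $v_0\in T_xM$ be tangential, of multiplicity $d$, and let $y_0=\exp_xv_0$.*

*(i) The map $\exp_x$ takes a neighborhood of $v_0$ in $\Sigma\cap T_xM$ submersively onto an analytic submanifold $Z$ of codimension $d+1$. On this neighborhood $|v|^2/2=\ell(\exp_xv)$, with $\ell$ analytic on $Z$. The function $n=(2\ell-|\nabla\ell|^2)^{1/2}$ is positive.*

*(ii) Let $y\in Z$ and let $\theta$ be any unit normal to $Z$ at $y$. The geodesic with*
$$\gamma(1)=y,\qquad\dot\gamma(1)=\nabla\ell(y)+n(y)\theta\tag{3-1}$$
*satisfies $\gamma(0)=x$. Its initial velocity $v(y,\theta)$ is an injective affine function of $\theta$.*

*(iii) We have $v_0=v(y_0,\theta_0)$ for some $\theta_0$. The kernel of $(d\exp_x)_{v_0}$ is the tangent space of the sphere $v(y_0,\cdot)$.*

*Proof.* Consider the map $TM\to M\times M$, $v\mapsto(\gamma_v(0),\gamma_v(1))$. Its differential has the same kernel as $d\exp$. So near $v_0$ its restriction to $\Sigma$ has constant rank $2m-1-d$. Its image $\mathcal Z$ is a submanifold of codimension $d+1$, and its fibers have dimension $d$. In the same way $\Sigma\cap T_xM$ is mapped onto a submanifold $Z$ of codimension $d+1$, and $\{x\}\times Z\subset\mathcal Z$.

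Write $w=\dot\gamma_v(1)$. The first variation formula is
$$d(|v|^2/2)=\langle w,dy\rangle-\langle v,dx\rangle.$$
It shows that $|v|^2/2$ descends to a function $\ell$ on $\mathcal Z$. It also shows that along the fiber $\Phi$ over $(x,y)$, the pair $(v,w)$ lies in
$$\mathcal A=\bigl\{(v,w):\langle w,\eta\rangle-\langle v,\xi\rangle=d\ell(\xi,\eta)\text{ for all }(\xi,\eta)\in T_{(x,y)}\mathcal Z\bigr\}.$$
This is an affine space of dimension $d+1$.

The projection $(v,w)\mapsto w$ embeds $\Phi$. Suppose it were not injective on $\mathcal A$. Then the image of $\Phi$ would be open in an affine space of dimension $d\ge1$, which is impossible because $|w|$ is constant on $\Phi$. For the same reason $(v,w)\mapsto v$ is injective on $\mathcal A$. So on $\mathcal A$, $v$ is an injective affine function of $w$.

Take $\xi=0$ and $\eta\in T_yZ$ in the definition of $\mathcal A$. We find that $w-\nabla\ell$ is normal to $Z$. On $\Phi$ we also have $|w|^2=2\ell$. Therefore $n>0$, and $\Phi$ corresponds to an open subset of the $d$-sphere (3-1). This proves (i) and (iii), and proves (ii) for an open set of $\theta$. By analyticity (ii) holds for all $\theta$. ∎

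**Proposition 3.2.** *If $M$ has a conjugate vector of odd multiplicity, then for every analytic $q$ the Hadamard coefficients of $L+q$ are linearly independent.*

*Proof.* By continuity of the conjugate times there is a regular conjugate vector $v_0\in T_xM$ of odd multiplicity $d$. We may assume that it is either a fold or tangential.

Regard $u_k(\exp_xv,x)$ as functions of $v$. Choose a path in $\mathbb C$ from $0$ to a number slightly larger than $1$. Let it stay close to the real axis and avoid the zeros of $t\mapsto\Theta(tv_0)$. Equation (2-3) is an ordinary differential equation along lines through the origin, and is regular where $\Theta\ne0$, away from the origin. Hence the $u_k$ continue analytically along the path $tv_0$, and from there to the outer side of $\Sigma$ near $v_0$. Linear relations are preserved. It therefore suffices to show that the continued functions have singularities of strictly increasing order on $\Sigma$.

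Let $(r,\xi)$ be coordinates near $v_0$, with $\Sigma=\{r=0\}$ and $r>0$ on the outer side. Write $u\approx r^{-p}A(\xi)$ if the difference is $r^{1-p}$ times a polynomial in $\log r$ with analytic coefficients. For an integer $p\ge2$, integration along rays gives
$$(E+k)u\approx r^{-p}A\quad\Longrightarrow\quad u\approx-\frac{r^{1-p}A}{(p-1)\,Er|_\Sigma}.\tag{3-2}$$

Suppose first that $v_0$ is a fold, and use the coordinates in which $y_1=r^2$. Then $u_0\approx r^{-1/2}A_0$ with $A_0\ne0$. If $u\approx r^{-p}A$, then
$$-(L+q)u\approx\tfrac14p(p+2)|\nabla y_1|^2\,r^{-p-4}A.$$
By (2-3) and (3-2), $u_k\approx r^{-1/2-3k}A_k$ with $A_k\ne0$ for all $k$.

Now suppose that $v_0$ is tangential. With the notation of Proposition 3.1, define for $t$ near $1$
$$G(y,\theta,t)=t\,v(y,\theta),\qquad\text{so that}\qquad\exp_xG=\exp_y\bigl((t-1)(\nabla\ell+n\theta)\bigr).$$
Use polar Fermi coordinates $(y,\theta,r)$ around $Z$, allowing $r$ to have either sign. In these, $\exp_xG$ is
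$$\bigl(y+O(t-1),\ \theta+O(t-1),\ n(t-1)+O((t-1)^2)\bigr).$$
This is a local diffeomorphism of the coordinate spaces, and the volume element is $r^d$ times a nonvanishing function. Hence the Jacobian of $\exp_x\circ G$ vanishes to order exactly $d$ at $t=1$, for every $\theta$.

This Jacobian is the product of $\Theta\circ G$ and the Jacobian of $G$. The first factor vanishes to order at least $d$, because $\exp_x$ is constant on each sphere $v(y,\cdot)$. So along the *whole* sphere $v(y_0,\cdot)$, the map $G$ is a local diffeomorphism and $\Theta/r^d$ is analytic and nonzero.

We may thus use $(y,\theta,r)$ as coordinates on $T_xM$. Then $Er=n$ on $\Sigma$, and $u_0\approx r^{-d/2}A_0$. Moreover $A_0(y_0,\cdot)$ extends to a nonzero analytic function on all of $S^d$.

In these coordinates
$$-(L+q)=\partial_r^2+\frac dr\,\partial_r+\frac1{r^2}\Delta_\theta+\cdots.$$
Here $\Delta_\theta\le0$ is the Laplacian of $S^d$, and the omitted terms lower the power of $r$ by at most one. By (2-3) and (3-2), $u_k\approx r^{-d/2-k}A_k$, where
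$$-kn\,A_k=\Bigl(\Delta_\theta+\bigl(k-\tfrac12\bigr)^2-\tfrac14(d-1)^2\Bigr)A_{k-1}.\tag{3-3}$$
This formula extends every $A_k(y_0,\cdot)$ analytically to $S^d$.

On spherical harmonics of degree $l$, the operator in (3-3) is multiplication by
$$\bigl(k-\tfrac12\bigr)^2-\bigl(l+\tfrac{d-1}2\bigr)^2.$$
As $d$ is odd, this is never zero. So no $A_k(y_0,\cdot)$ vanishes identically on $S^d$, and by analyticity none vanishes identically near $\theta_0$. ∎

## 4. Geodesics of finite type

**Proposition 4.1.** *Let $\pi:G\to M$ be an analytic Riemannian submersion, where $G$ is a compact Lie group with a biinvariant metric. Then $M$ is of finite type and has nonnegative sectional curvature.*

*Proof.* The curvature is nonnegative by O'Neill's formula. The mean curvature field of the fibers projects to a vector field on $M$. This is clear if the fibers are the orbits of a group of isometries, and in general it is a theorem of Lin, Mendes and Radeschi [LMR].

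Hence the Laplacian of $G$ induces an elliptic operator on $M$, self-adjoint for the image of Haar measure. Its eigenfunctions are analytic and span a dense subspace of $C^\infty(M)$. So finitely many of them embed $M$.

They pull back to eigenfunctions on $G$, which are matrix coefficients of finite dimensional unitary representations. Every geodesic of $M$ lifts to a curve $g\exp t\xi$, so these functions are of finite type. ∎

For the rest of this section $M$ is of finite type. Fix nonconstant functions of finite type that embed it, and let $f$ be one of them. Let $K$ be the largest number of exponentials that actually occur in any $f\circ\gamma_v$. Write
$$f(\gamma_v(t))=\sum_{k=1}^Kc_k(v)e^{i\lambda_k(v)t},\qquad f_j(v)=\frac{d^j}{dt^j}\Big|_{t=0}f(\gamma_v(t)).\tag{4-1}$$
Each $f_j$ is analytic on $TM$ and polynomial on the fibers. We have
$$\det(f_{j+l})_{0\le j,l<K}=\prod_kc_k\prod_{k<l}(i\lambda_k-i\lambda_l)^2.$$
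So exactly $K$ exponentials occur on the dense open set where this determinant is nonzero. Let $O\subset TM$ be the intersection of these sets over the embedding functions. It is invariant under the geodesic flow and under positive dilations.

On $O$ the coefficients of $\prod_k(X-i\lambda_k)$ solve a linear system with matrix $(f_{j+l})$, and so are rational functions of the $f_j$. Therefore the *frequencies* $\lambda_1<\dots<\lambda_K$ and the coefficients $c_k\ne0$ are analytic on $O$, and are algebraic functions of the $f_j$. The frequencies are homogeneous of degree one and constant along the flow, and
$$c_k(\dot\gamma_v(1))=e^{i\lambda_k(v)}c_k(v).\tag{4-2}$$

**Proposition 4.2.** *If $v_0\in O\cap T_xM$ is a tangential conjugate vector, then the differential of every frequency vanishes on the kernel of $(d\exp_x)_{v_0}$.*

*Proof.* In Proposition 3.1 let $\theta$ run over a great circle through $\theta_0$, with angle $\varphi$. The initial and final velocities $v(\varphi)$, $w(\varphi)$ are affine in $\cos\varphi$ and $\sin\varphi$. So $f_j(v(\varphi))$ and $f_j(w(\varphi))$ are rational functions of $e^{i\varphi}$.

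It follows that, near $\varphi=0$, the functions $\lambda=\lambda_k(v(\varphi))$, $c_k(v(\varphi))$ and $c_k(w(\varphi))$ are algebraic in $e^{i\varphi}$. By (4-2), so is $h=e^{i\lambda}$.

We finish with Liouville's classical argument. Take a compact Riemann surface on which $\lambda$ and $h$ are meromorphic. On it $i\,d\lambda=dh/h$ has at most simple poles. So $\lambda$ has no poles and is constant. By Proposition 3.1(iii), the tangents of these circles span the kernel. ∎

We write $\nabla^v$ and $\nabla^h$ for the vertical and horizontal gradients of a function on $TM$.

**Theorem 4.3.** *Suppose $M$ is of finite type, has nonnegative sectional curvature and has no folds. Then $\nabla^h\lambda=0$ on $O$ for every frequency $\lambda$.*

The proof uses Wilking's transversal Jacobi equation, in a way similar to the study of variationally complete actions by Lytchak and Thorbergsson [LT].

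*Proof.* Fix $v\in O$ and put $\gamma=\gamma_v$. Choose $T_l\to\infty$ such that $e^{i\lambda(v)T_l}\to1$ for all frequencies of all the embedding functions. By (4-1),
$$\dot\gamma(t+T_l)\to\dot\gamma(t)\quad\text{uniformly in }t.\tag{4-3}$$
We first show that
$$R(\nabla^v\lambda,v)v=0\qquad\text{on }O.\tag{4-4}$$
By continuity we may assume that all conjugate vectors $tv$, $t>0$, are regular, hence tangential.

Let $\mathcal J$ be the space of normal Jacobi fields along $\gamma$ that vanish at $0$. Let $W\subset\mathcal J$ be spanned by the fields that also vanish at some $t>0$. By Proposition 4.2 and homogeneity,
$$\langle\nabla^v\lambda(v),J'(0)\rangle=0\qquad\text{for all }J\in W\text{ and all frequencies }\lambda.\tag{4-5}$$
Differentiate (4-1) in the direction $J'(0)$. By (4-5) no terms linear in $t$ appear, so $df(J(t))$ is a linear combination of the $e^{i\lambda_k(v)t}$. Hence, uniformly in $t$,
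$$J(t+T_l)\to J(t),\qquad J'(t+T_l)\to J'(t)\qquad(J\in W).\tag{4-6}$$

We recall the result of [Wil, Theorem 9]. The spaces
$$V(t)=\{J(t):J\in W\}\oplus\{J'(t):J\in W,\ J(t)=0\}$$
form a smooth bundle of rank $\dim W$. Let $H(t)$ be the orthogonal complement of $V(t)$ in $\dot\gamma(t)^\perp$. The rule $A(J(t))=J'(t)^H$, $J\in W$, extends to a smooth map $A:V\to H$. For $J\in\mathcal J$, the projection $Y=J^H$ satisfies
$$(\nabla^H)^2Y+(R^H+3AA^*)Y=0.$$
Here $\nabla^H$ is the induced connection, and $R^H$ is the compression of $R(\cdot,\dot\gamma)\dot\gamma$ to $H$.

For $t>0$ the map $\mathcal J/W\to H(t)$, $J\mapsto J(t)^H$, is an isomorphism. Indeed, suppose $J(t)\in V(t)$. Wronskians vanish on $\mathcal J$, so $J(t)$ is orthogonal to the second summand of $V(t)$, as is the first summand. Thus $J(t)=J_1(t)$ for some $J_1\in W$. Then $J-J_1\in W$ by the definition of $W$. So the map is injective, and the dimensions agree.

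Consequently $BY=\nabla^HY$ defines a smooth symmetric operator $B$ on $H$ for all $t>0$, and $B'+B^2+R^H+3AA^*=0$. Put $\beta=\operatorname{tr}B$ and $\chi=\operatorname{tr}(R^H+3AA^*)\ge0$. Then
$$\beta'+\beta^2/m+\chi\le0\qquad\text{on }(0,\infty).$$
A negative value of $\beta$ would lead to blow-up in finite time. So $\beta\ge0$, and $\int_1^\infty\chi\le\beta(1)<\infty$.

Outside a discrete set of $t$, evaluation at $t$ is injective on $W$. There $\chi(t)$ depends continuously on $\dot\gamma(t)$ and on the values $J(t)$, $J'(t)$ of a basis of $W$. By (4-3) and (4-6), $\chi(t+T_l)\to\chi(t)$ locally uniformly outside this set. As $\chi$ is nonnegative and integrable at infinity, it follows that $\chi\equiv0$.

In particular $R^H=0$ at $t=0$. Since the curvature is nonnegative, $R(\cdot,v)v$ vanishes on $H(0)$. By (4-5), $\nabla^v\lambda\in H(0)\oplus\mathbb Rv$. This proves (4-4).

Since $\lambda$ is a first integral, its Hamiltonian vector field is invariant under the geodesic flow. Along any $\gamma_v$, $v\in O$, it therefore defines a Jacobi field $I$, with
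$$I(t)=\nabla^v\lambda(\dot\gamma_v(t)),\qquad I'(t)=-\nabla^h\lambda(\dot\gamma_v(t)).$$
By (4-4), $I''=0$. By (4-3), the sequence $I(T_l)$ is bounded. Hence $I'=0$. ∎

**Corollary 4.4.** *Suppose in addition that the holonomy group is transitive on the unit sphere. Then $|\Theta(v)|\le C|v|^{1-m}$ for all $v\ne0$.*

*Proof.* By Theorem 4.3, each frequency is annihilated by the horizontal vector fields, and so by their iterated brackets. At $v$, the vertical parts of these brackets include the image of $v$ under the infinitesimal holonomy algebra. For an analytic metric this is the full holonomy algebra ([KN, Ch. II, Sect. 10]). So the frequencies are locally constant on the unit vectors of $O$.

Thus there are distinct real constants $\lambda_k$ such that
$$\prod_k\Bigl(\frac d{dt}-i\lambda_k\Bigr)f(\gamma_v(t))=0$$
for an open set of unit vectors $v$. By analyticity this holds for all unit vectors. Hence (4-1) holds on the whole unit tangent bundle, with constant frequencies and smooth coefficients $c_k$.

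Differentiate (4-1) along the unit sphere of $T_xM$. We find that the normal Jacobi fields with $J(0)=0$, $|J'(0)|=1$, along unit speed geodesics, are uniformly bounded. The estimate follows from $(d\exp_x)_{tv}J'(0)=J(t)/t$. ∎

## 5. Loop spaces and the proofs of the main results

In this section homology has coefficients in $\mathbb Z_2$. Let $b_j$ be the Betti numbers of the based loop space of $M$. We need the following results, for $M$ compact and simply connected.

1. If $M$ is pointwise taut, then the energy on the paths between *any* two points is a perfect Morse–Bott function ([TT, Sect. 2], see also [Wie]). Thus $\sum b_jt^j$ is the sum, over the connected critical manifolds, of $t^{\text{index}}$ times the Poincaré polynomial.

2. There is a $C$ such that any two nonconjugate points are joined by at least $b_0+\dots+b_k$ geodesics of length at most $Ck$, for $k\ge1$ (Gromov, see [Pa, Ch. 5]).

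3. If the $b_j$ grow at most polynomially, then the homology of the loop space is a finitely generated module over a central polynomial subalgebra ([FHT]).

4. If the $b_j$ are bounded, then the algebra $H^*(M)$ is generated by one element ([Mc]).

The next proposition is close to the rank-1 result of [TT]. We include a proof, since we have no information on the homotopy type.

**Proposition 5.1.** *If $M$ is pointwise taut and $|\Theta(v)|\le C|v|^{1-m}$, then $M$ is a Blaschke manifold.*

*Proof.* Fix $x$, and count the geodesics of length at most $r$ from $x$ to $y$. The integral of this number over $y$ is $\int_{|v|\le r}|\Theta|\,dv=O(r)$. By (2), $b_0+\dots+b_k=O(k)$. The polynomial algebra in (3) therefore has at most one generator, and the $b_j$ are bounded.

By (4), $H^*(M)$ is a truncated polynomial algebra on a generator of some degree $e\ge2$. The Eilenberg–Moore spectral sequence now shows that below degree $m+e-2$, the loop space has homology only in degrees $0$ and $e-1$. In particular
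$$b_0=b_{e-1}=1,\qquad b_j=0\quad\text{for all other }j\le m-1.\tag{5-1}$$

Let $y$ be a cut point of $x$. By (1) and $b_0=1$, the minimal geodesics from $x$ to $y$ form a connected critical manifold. Its dimension is positive, because either there are two minimal geodesics or there is a degenerate one. Its dimension is at most $m-1$, so by (1) and (5-1) it equals $e-1$.

Thus along every geodesic the cut point is the first conjugate point, and its multiplicity is always $e-1$. All cut vectors are therefore regular. They are tangential, because a fold would give an isolated degenerate critical point, contrary to (1).

Let $v_0\in T_xM$ be a cut vector of either least or greatest length. In Proposition 3.1 we then have $\nabla\ell(y_0)=0$. Replacing $\theta_0$ by $-\theta_0$ in (3-1), we find that $\gamma_{v_0}(2)=x$. So $\gamma_{v_0}|[0,2]$ is a geodesic loop, and both its halves are minimal.

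The index of this loop is positive, because its midpoint is conjugate to $x$. The index is at most $m-1$, because the index form is nonnegative on normal fields that vanish at the midpoint. By (1) and (5-1), only one connected critical manifold of loops at $x$ has its index in this range. The shortest and the longest cut vectors at $x$ therefore have the same length $r(x)$. Moreover every unit speed geodesic from $x$ returns to $x$ at time $2r(x)$.

Any $p\ne x$ is of the form $\gamma(a)$, $0<a\le r(x)$, on such a loop $\gamma$. The two arcs of the loop join $p$ to $\gamma(a+r(x))$, and both have length $r(x)$. So $\gamma$ does not minimize from $p$ beyond this point, and $r(p)\le r(x)$. By symmetry $r$ is constant. It equals both the injectivity radius and the diameter. ∎

### Proof of Theorem 1.3

Each de Rham factor of $M$ is compact, simply connected and totally geodesic. Hence it is analytic, of finite type and nonnegatively curved. By the Künneth formula it is pointwise taut. So we may assume that $M$ is irreducible.

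If the holonomy group is not transitive on the unit sphere, then $M$ is symmetric by the theorem of Berger and Simons [Si]. Suppose it is transitive. By (1), $M$ has no folds. Corollary 4.4 and Proposition 5.1 then show that $M$ is a Blaschke manifold. ∎

### Proof of Theorem 1.1

Corollary 2.3 gives (b)$\Rightarrow$(a). Together with Proposition 3.2 it gives (a)$\Rightarrow$(c).

Assume (c). All geodesics then have even index, so $M$ is pointwise taut and Theorem 1.3 applies. Each factor again satisfies (c).

Consider a Blaschke factor, of dimension $m'$. By the theorem of Bott and Samelson ([Be, Ch. 7]), its first conjugate points have multiplicity $1$, $3$, $7$ or $m'-1$. So the multiplicity is $m'-1$, the dimension $m'$ is odd, and every cut locus is a single point. Such a manifold is a round sphere, by the theorem of Berger, Kazdan, Weinstein and Yang ([Be, Appendices D, E], [Y]).

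Consider a symmetric factor, with restricted roots $\alpha$ of multiplicities $m_\alpha$. Along a generic direction $\xi$, the conjugate point at time $\pi/|\alpha(\xi)|$ has multiplicity $m_\alpha+m_{2\alpha}$, where $m_{2\alpha}=0$ if $2\alpha$ is not a root. So all $m_\alpha$ are even. By the classification ([He, Ch. X]), the irreducible spaces with this property are exactly those listed in (d).

Finally assume (d), so that $M$ is symmetric with even multiplicities. Let $p_t$ be the heat kernel of its noncompact dual, and $j$ the Jacobian of the exponential map of the dual. View both as functions on $T_xM$. Let $\rho$ be half the sum of the positive restricted roots, counted with multiplicity.

By Stenzel's theorem [St], holomorphic extension of $e^{-\tau L/2}f$ maps $L^2(M)$ unitarily onto the space of holomorphic functions on $TM$ that are square integrable for
$$2^m\,p_\tau(2v)\,j(2v)\,dv\,dx.\tag{5-2}$$

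For even multiplicities the inverse Abel transform is a differential operator (see [OP]). The Abel transform of $p_t$ is $e^{-|\rho|^2t}$ times a Euclidean heat kernel, in dimension equal to the rank of $M$. Apply the differential operator, and compare the result with the leading asymptotics of $p_t$ as $t\to0$. Since $m$ minus the rank is even, we get
$$p_t(v)=(4\pi t)^{-m/2}e^{-|\rho|^2t-|v|^2/4t}j(v)^{-1/2}\bigl(1+t\alpha_1(v)+\dots+t^N\alpha_N(v)\bigr).$$
Since $p_t$ is analytic and positive, the $\alpha_k$ are analytic and the last factor is positive for $t>0$.

Put $a=1+\sum_{k=1}^N\tau^k\alpha_k(2v)$. On a symmetric space (2-1) reads
$$d\mu_\tau=(\pi\tau)^{-m/2}e^{-|v|^2/\tau}j(2v)^{1/2}\,dv\,dx,$$
cf. [L-Sz4, (2-1)]. So $a\,d\mu_\tau$ is $e^{|\rho|^2\tau}$ times (5-2). With $q=|\rho|^2$, the corrected norm of $F$ is therefore
$$\bigl\|e^{\tau(L+q)/2}(F|_M)\bigr\|_{L^2(M)}.$$
By Stenzel's theorem the maps $F\mapsto e^{-is(L+q)/2}(F|_M)$ are unitary and onto. This is the last assertion of the theorem.

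Apply the norm identity to finite sums of eigenfunctions. As $\tau\to0$, the integral outside a fixed tube is exponentially small. Hence $P_{u_0a}=e^{\tau(L+q)}$. By Proposition 2.2(i) and (iii), $u_k=0$ for $k>N$, which is (b). ∎

### Proof of Corollary 1.2

The Hadamard coefficients of $\partial_t^2+L+q$ are constant multiples of those of $L+q$. By Hadamard's criterion ([Gü]), Huygens' principle implies that $m$ is odd and $u_{(m-1)/2}=0$. By (2-3) all later coefficients vanish as well, and Theorem 1.1 gives (d). The converse, with $q=|\rho|^2$, is [BOP, Theorem 4.2]. ∎
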